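\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divx}{div}

\title{A short proof of $C^{1}$-regularity for convex solutions to a one-Laplace equation perturbed by $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giga and Tsubouchi proved that convex weak solutions of $-b\Delta_{1}u-\Delta_{p}u=f$ are continuously differentiable when $f\in L^{q}_{\mathrm{loc}}$ and $q$ exceeds the dimension $n$. We give a short proof based on a single test function. It treats points on and off the facet alike, and it needs no elliptic regularity theory, blow-up, maximum principle or Liouville-type theorem. The same proof applies to every strictly convex energy density and to $f\in L^{n}_{\mathrm{loc}}$.
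\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb{R}^{n}$ be a domain, and fix $b>0$ and $1<p<\infty$. The subject of this paper is the equation
\begin{equation}\label{eq}
L_{b,p}u\coloneqq -b\Delta_{1}u-\Delta_{p}u=f\quad\text{in }\Omega,
\end{equation}
where $\Delta_{s}u\coloneqq\divx(|\nabla u|^{s-2}\nabla u)$. Its energy density
\begin{equation}\label{density}
E(z)\coloneqq b|z|+\frac{1}{p}|z|^{p}\quad(z\in\mathbb{R}^{n})
\end{equation}
is not differentiable at the origin, and the ellipticity ratio of $\nabla^{2}E(z)$ is unbounded as $z\to0$ if $n\ge2$. Standard regularity theory therefore does not apply near the facet $\{\nabla u=0\}$. Giga and Tsubouchi \cite{GT} showed that convex solutions are nevertheless $C^{1}$. Our aim is to prove their theorem directly, using no property of $E$ other than strict convexity.

\subsection{Main theorem and strategy}
Weak solutions are understood as in \cite{GT}; see Definition \ref{def} below. We call a function on $\Omega$ convex if it is convex in every ball contained in $\Omega$.

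\begin{theorem}[$C^{1}$-regularity theorem, {\cite[Theorem 1]{GT}}]\label{main}
Let $f\in L^{q}_{\mathrm{loc}}(\Omega)$ with $n<q\le\infty$. Then every convex weak solution $u$ of \eqref{eq} belongs to $C^{1}(\Omega)$.
\end{theorem}

Apart from basic calculus for Lipschitz functions, the proof relies only on the textbook facts in the following remark.

\begin{remark}[Facts on convex functions]\label{facts}
Let $w$ be a real-valued convex function on an open convex set $U\subset\mathbb{R}^{n}$, with subdifferential
\[
\partial w(x)\coloneqq\{z\in\mathbb{R}^{n}\mid w(y)\ge w(x)+z\cdot(y-x)\text{ for all }y\in U\}.
\]
Then $w$ is Lipschitz on compact subsets of $U$, and $\partial w(x)\neq\emptyset$ for every $x\in U$. If $\partial w(x)$ is a singleton for every $x\in U$, then $w\in C^{1}(U)$. See \cite[Theorems 10.4, 23.4, 25.1 and 25.5]{R}.
\end{remark}

Suppose that $c+a$ and $c-a$ are subgradients of $u$ at a point, which we take to be the origin. We have to show that $a=0$. To this end we average $|\nabla v|$ over the sublevel sets $\{v<h\}$ of
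\[
v(x)=u(x)-u(0)-c\cdot x+|x|^{2}.
\]
Convexity alone shows that these averages are at least $2^{-n-1}|a|$ (Lemma \ref{lower}). Testing the equation with $(h-v)_{+}$ shows that they tend to zero as $h\to0$ (Lemma \ref{upper}). Hence $a=0$.

\subsection{Literature overview on cutting arguments}
Cutting the graph of a convex function by a hyperplane is an established method for variational problems under a convexity constraint. Carlier and Lachand-Robert \cite{CL} used it to prove $C^{1}$-regularity of minimizers. Caffarelli and Lions obtained interior $C^{1,1}$-regularity for a quadratic energy in unpublished notes, which are presented and extended by McCann, Rankin and Zhang \cite{MRZ}. Wang and Zhou \cite{WZ} proved $C^{1,\alpha}$-regularity for Lagrangians that are differentiable and strongly convex of power type in the gradient, under a hypothesis which in our setting amounts to boundedness of $f$. Lamboley and Prunier \cite{LP} applied the method in shape optimization.

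These works are the closest to ours in method, and the idea of bounding the gradient from below on the set that is cut off is due to them. In particular, Lemma \ref{lower} is an $L^{1}$ version of an estimate in the Caffarelli--Lions argument as given in \cite{MRZ}, which also confines that set to a slab and dilates it by the factor $1/2$. We cut with a paraboloid instead of a hyperplane, a localization familiar from the theory of viscosity solutions. The sets then shrink to a point, so no boundary terms occur. Lemma \ref{upper} exploits this to handle a non-differentiable density and an unbounded $f$. No result of these papers is used below.

\subsection{Mathematical models and previous research}
The density \eqref{density} appears with $p=3$ in Spohn's model of crystal surface relaxation \cite{S}, and with $p=2$ in the laminar flow of a Bingham fluid in a pipe \cite[Chapter VI]{DL}.

The original proof of Theorem \ref{main} in \cite{GT} has two parts. Outside the facet, difference quotients and the De Giorgi--Nash--Moser theorem give $C^{1,\alpha}$-regularity. At a point of the facet, the solution is blown up, and the limit is shown to be constant by a Liouville-type theorem. That theorem rests in turn on a comparison principle, Hopf-type barriers, a strong maximum principle and a classification of piecewise linear profiles. We keep from \cite{GT} only the reduction to a statement about subdifferentials.

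Tsubouchi later removed the convexity assumption \cite{T1} and treated systems \cite{T2}. The proof in \cite{T1} regularizes the equation and establishes H\"older estimates for truncated gradients by De Giorgi's method and freezing of coefficients. Our argument is much shorter than either proof, but it uses the convexity of $u$ and does not recover the results of \cite{T1,T2}.

\subsection{Organization of the paper}
Section \ref{sec:estimates} contains the two estimates on sublevel sets, and Section \ref{sec:proof} deduces Theorem \ref{main} from them. In Section \ref{sec:general} we state the more general result that the proof yields and discuss its sharpness.

\section{Estimates on sublevel sets}\label{sec:estimates}
We write $B_{r}$ for the open ball of radius $r$ centered at the origin, and $|S|$ for the Lebesgue measure of a set $S$.

\begin{definition}[{\cite[Definition 1]{GT}}]\label{def}
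A function $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ is a \emph{weak solution} of \eqref{eq} if every bounded Lipschitz domain $\omega\Subset\Omega$ carries a field $Z\in L^{\infty}(\omega,\mathbb{R}^{n})$ such that $Z\in\partial|\cdot|(\nabla u)$ a.e.\ in $\omega$ and
\[
\int_{\omega}\bigl(bZ+|\nabla u|^{p-2}\nabla u\bigr)\cdot\nabla\phi\,dx=\int_{\omega}f\phi\,dx\quad\text{for all }\phi\in W^{1,p}_{0}(\omega).
\]
\end{definition}

Let $u$ and $f$ be as in Theorem \ref{main}, and let $B\Subset\Omega$ be an open ball. Then $u$ is Lipschitz in $B$ and $f\in L^{n}(B)$. Take $Z$ for $\omega=B$, and put $\sigma\coloneqq bZ+|\nabla u|^{p-2}\nabla u\in L^{\infty}(B,\mathbb{R}^{n})$. Adding the subgradient inequalities for the two terms of $E$ gives
\begin{equation}\label{flux}
\sigma\in\partial E(\nabla u)\quad\text{a.e.\ in }B.
\end{equation}
From the equation we retain only that
\begin{equation}\label{weak}
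\int_{B}\sigma\cdot\nabla\phi\,dx\ge\int_{B}f\phi\,dx
\end{equation}
for all Lipschitz functions $\phi\ge0$ with compact support in $B$. Note also that $E$ is strictly convex, because $p>1$.

Assume that $0\in B$, and fix $c\in\partial u(0)$. For $h>0$ define
\[
v(x)\coloneqq u(x)-u(0)-c\cdot x+|x|^{2},\qquad S_{h}\coloneqq\{x\in B\mid v(x)<h\},\qquad\phi_{h}\coloneqq(h-v)_{+}.
\]
The function $v$ is convex and Lipschitz in $B$, say with constant $L>0$, and $|x|^{2}\le v(x)\le L|x|$. From now on $h$ is so small that $B_{h/L}$ and $B_{\sqrt{h}}$ are compactly contained in $B$. Then
\begin{equation}\label{balls}
B_{h/L}\subset S_{h}\subset B_{\sqrt{h}}.
\end{equation}
Thus $\phi_{h}$ is Lipschitz with compact support in $B$, and $0\le\phi_{h}\le h$. Its gradient equals $-\nabla v$ a.e.\ in $S_{h}$ and vanishes a.e.\ outside $S_{h}$.

\subsection{A lower bound from convexity}
\begin{lemma}\label{lower}
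If $c+a$ and $c-a$ belong to $\partial u(0)$, then
\[
|a|\le\frac{2^{n+1}}{|S_{h}|}\int_{S_{h}}|\nabla v|\,dx.
\]
\end{lemma}

\begin{proof}
For $x\in S_{h}$, convexity and $v(0)=0$ give $v(x/2)<h/2$. Hence $\phi_{h}\ge h/2$ on the set $\frac12S_{h}$, which has measure $2^{-n}|S_{h}|$. The subgradient inequalities for $c\pm a$ give $|a\cdot x|\le v(x)<h$ on $S_{h}$. Since $\divx((a\cdot x)a)=|a|^{2}$, an integration by parts yields
\[
\frac{h|S_{h}|}{2^{n+1}}|a|^{2}\le|a|^{2}\int_{B}\phi_{h}\,dx=\int_{S_{h}}(a\cdot x)(a\cdot\nabla v)\,dx\le h|a|\int_{S_{h}}|\nabla v|\,dx.\qedhere
\]
\end{proof}

\subsection{An upper bound from the equation}
\begin{lemma}\label{upper}
We have $\displaystyle\lim_{h\to0}\frac{1}{|S_{h}|}\int_{S_{h}}|\nabla v|\,dx=0$.
\end{lemma}

\begin{proof}
Fix $\xi\in\partial E(c)$ and put $M\coloneqq\|\sigma-\xi\|_{L^{\infty}(B)}$. We test \eqref{weak} with $\phi_{h}$. Since $\int_{B}\xi\cdot\nabla\phi_{h}\,dx=0$, we obtain
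\[
\int_{S_{h}}(\sigma-\xi)\cdot\nabla v\,dx\le-\int_{S_{h}}f\phi_{h}\,dx\le h|S_{h}|^{1-1/n}\|f\|_{L^{n}(S_{h})}
\]
by H\"older's inequality. Substituting $\nabla v=\nabla u-c+2x$ and using \eqref{balls}, we get
\begin{equation}\label{energy}
\frac{1}{|S_{h}|}\int_{S_{h}}(\sigma-\xi)\cdot(\nabla u-c)\,dx\le2M\sqrt{h}+L|B_{1}|^{-1/n}\|f\|_{L^{n}(B_{\sqrt{h}})}.
\end{equation}
The right-hand side tends to $0$ as $h\to0$.

Now let $G(z)\coloneqq E(c+z)-E(c)-\xi\cdot z$. This function is strictly convex and non-negative with $G(0)=0$, so it is positive for $z\ne0$. Fix $\tau>0$ and put $m\coloneqq\min_{|z|=\tau}G(z)/\tau>0$. By convexity, $G(z)\ge m|z|$ whenever $|z|\ge\tau$. Therefore $|z|\le\tau+G(z)/m$ for every $z\in\mathbb{R}^{n}$. By \eqref{flux} we have $E(\nabla u)-E(c)\le\sigma\cdot(\nabla u-c)$, that is, $G(\nabla u-c)\le(\sigma-\xi)\cdot(\nabla u-c)$. Consequently
\[
|\nabla v|\le2\sqrt{h}+|\nabla u-c|\le2\sqrt{h}+\tau+\frac{1}{m}(\sigma-\xi)\cdot(\nabla u-c)\quad\text{a.e.\ in }S_{h}.
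\]
Averaging over $S_{h}$ and applying \eqref{energy}, we find
\[
\limsup_{h\to0}\frac{1}{|S_{h}|}\int_{S_{h}}|\nabla v|\,dx\le\tau.
\]
As $\tau>0$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{main}]
Let $B\Subset\Omega$ be an open ball, and regard $u$ as a convex function on $B$. Let $x_{0}\in B$ and $z_{1},z_{2}\in\partial u(x_{0})$. After a translation we may assume that $x_{0}=0$. Put $c\coloneqq(z_{1}+z_{2})/2$ and $a\coloneqq(z_{1}-z_{2})/2$, so that $c$ and $c\pm a$ lie in $\partial u(0)$. Letting $h\to0$ in Lemma \ref{lower} and using Lemma \ref{upper}, we obtain $a=0$. Thus $\partial u$ is single-valued in $B$, and $u\in C^{1}(B)$ by Remark \ref{facts}. Since $B$ is arbitrary, $u\in C^{1}(\Omega)$.
\end{proof}

\section{Generalization}\label{sec:general}
The explicit form of $E$ played no role after \eqref{flux} and \eqref{weak} were obtained. The same proof therefore gives the following result for supersolutions.

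\begin{theorem}[$C^{1}$-regularity theorem for strictly convex densities]\label{general}
Let $E\colon\mathbb{R}^{n}\to\mathbb{R}$ be strictly convex, let $f\in L^{n}_{\mathrm{loc}}(\Omega)$, and let $u\colon\Omega\to\mathbb{R}$ be convex. Assume that for each open ball $B\Subset\Omega$ there is $\sigma\in L^{\infty}(B,\mathbb{R}^{n})$ satisfying \eqref{flux} and \eqref{weak}. Then $u\in C^{1}(\Omega)$.
\end{theorem}

\begin{proof}
These are the only hypotheses used in Lemmas \ref{lower} and \ref{upper}, so Section \ref{sec:proof} applies without change.
\end{proof}

Theorem \ref{general} contains the anisotropic result \cite[Theorem 4]{GT}. There $E=\Psi+W$, where $\Psi$ is convex and positively one-homogeneous, and $W\in C^{1}(\mathbb{R}^{n})\cap C^{2}(\mathbb{R}^{n}\setminus\{0\})$ has a positive definite Hessian away from the origin. The derivative of $W$ along any line is continuous and strictly increasing, so $E$ is strictly convex. One takes $\sigma=Z+\nabla W(\nabla u)$, where $Z\in\partial\Psi(\nabla u)$ is the field in the weak formulation.

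\begin{remark}[Sharpness of the assumptions]
\leavevmode
\begin{enumerate}
\item Strict convexity of $E$ is necessary. Suppose that a convex function $E$ is affine on a segment $[z_{1},z_{2}]$ with $z_{1}\ne z_{2}$. A subgradient $\xi$ of $E$ at the midpoint is then also a subgradient at $z_{1}$ and $z_{2}$. Hence $u(x)=\max\{z_{1}\cdot x,\,z_{2}\cdot x\}$ satisfies \eqref{flux} and \eqref{weak} with $\sigma\equiv\xi$ and $f=0$, although it is not $C^{1}$.
\item For $n\ge2$ the exponent $n$ cannot be lowered. The function $u(x)=|x|$ satisfies $L_{b,p}u=-(b+1)(n-1)/|x|$ in the sense of distributions, and the right-hand side lies in $L^{q}_{\mathrm{loc}}(\mathbb{R}^{n})$ for every $q<n$.
\item Convexity of $u$ cannot be dropped in this generality. Mooney \cite{M} constructed a strictly convex density on $\mathbb{R}^{4}$ with a Lipschitz minimizer that is not $C^{1}$.
\end{enumerate}
\end{remark}

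\end{document}
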